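# Neural network algorithms for stochastic control on finite horizon in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convergence results for neural network methods in stochastic control usually assume that the training problems are solved exactly. We remove this assumption for finite-horizon problems with finitely many actions. Our algorithm finds a near-optimal policy, training included, in time polynomial in the dimension, the horizon and the inverse accuracy. It does so whenever the optimal value functions are close to one-hidden-layer networks of polynomial norm, or to Lipschitz tensor trains of polynomial rank. The training distribution is a product measure, which beyond one period has to cover only near-optimal policies. The dynamics must be simulable one step forward and one step backward, as Euler schemes with additive Gaussian noise are. No contraction and no closure of the network class under the Bellman operator is required. We also show that a forward simulator and an easily approximated optimal *policy* give no such guarantee: the problem is NP-hard even when the transition density is bounded and the optimal feedback is constant at each date.

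## 1. Introduction

We consider a controlled process in $\mathbb R^d$,
$$X_{n+1}=F_n(X_n,\alpha_n,\varepsilon_{n+1}),\qquad n=0,\dots,N-1,$$
with independent noises and with actions in a finite set $\mathbb A$ of size $L$. Its transition kernels are denoted by $P_n^a$. The running costs $f_n$ and the terminal cost $g$ are measurable, nonnegative, and scaled so that $\sum_n\|f_n\|_\infty+\|g\|_\infty\le1$. A policy $\pi$ is a sequence of possibly randomized feedbacks, with cost
$$J_n^\pi(x)=\mathbb E\Big[\sum_{k=n}^{N-1}f_k(X_k,\alpha_k)+g(X_N)\,\Big|\,X_n=x\Big].$$
The value functions $V_n=\inf_\pi J_n^\pi$ satisfy $V_N=g$ and
$$Q_n(x,a)=f_n(x,a)+P_n^aV_{n+1}(x),\qquad V_n(x)=\min_aQ_n(x,a).\tag{1.1}$$

Huré, Pham, Bachouch and Langrené [13] analyzed two neural schemes for (1.1), trained on samples from a distribution $\mu$. *NNcontPI* fits a policy network at each date, and *Hybrid-Now* also fits a value network. Their bounds involve the error of the best approximation of the optimal policy and value by one-hidden-layer networks. Three obstacles separate such bounds from a proof that these methods are efficient in high dimension.

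1. *Optimization.* The nonconvex empirical losses are assumed to be minimized exactly.
2. *Horizon.* The sample size required by the bounds is exponential in $N$.
3. *Coverage.* It is assumed that
$$P_n^a(x,dx')=r_n(x,a;x')\,\mu(dx'),\qquad r_n\le\|r\|_\infty.\tag{Hd}$$
For an Euler scheme, $\|r\|_\infty$ is typically infinite or exponential in $d$.

Other work addresses parts of this list. The full error analysis of [4] includes the optimization error, at a rate that suffers from the curse of dimensionality. The convex formulation of [1] reduces training to the addition of one neuron at a time, but that step is computationally hard. Networks of polynomial size are shown to exist in [16] for discounted problems, without a guarantee for training them.

Among Monte Carlo methods, that of Rust [23] runs in polynomial time under (Hd) with a known density. Gradient-dependent semilinear heat equations on a fixed horizon were recently solved in polynomial time in [5], whose authors point out that no such proof exists for deep learning methods.

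In reinforcement learning, fitted value iteration is controlled when the class is nearly closed under the Bellman operator [21]. With a simulator, approximability of the optimal value and a coverage condition give polynomial sample complexity [20], but the algorithms rely on optimization oracles. Approximate linear programming [8, 9, 24] is efficient for a given list of basis functions. Basis functions are learned in [11], where convergence is proved.

Our main result, Theorem 4.1, removes the three obstacles together. **If the value functions can be approximated by a network of polynomial norm, then a near-optimal policy can be computed in polynomial time**, under the simulation and coverage assumptions of Section 3. We know of no earlier result of this kind for general Markov decision processes.

The algorithm gives up backward regression, which amplifies errors from date to date, and minimizes one convex functional of all the value functions. Running the dynamics one step backward lets us evaluate the gradient of this functional at points of our choice. With such evaluations, a descent direction as good as any small network can be found by linear algebra, in the form of a deeper network.

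Our second result, Theorem 4.5, concerns methods that learn only the policy, such as NNcontPI and the closely related method of [2]. Under (Hd), the error of the latter can grow exponentially in $N$ [18], and learning from restarts alone takes $\exp(\Theta(\sqrt N))$ trajectories [19]. With a simulator, polynomially many samples suffice for problems with few hidden states [18]. We show that polynomial *time* does not suffice unless $\mathrm{NP}=\mathrm{RP}$.

Several ingredients are borrowed. The convex functional is a variant of the smoothed linear program of [9], minimized by the Frank–Wolfe method [15]. The sweep of Section 2.2 adapts the tensor-train decomposition [22] and the learning of matrix product states in [7] and [3, Theorem B.2]. The use of a query-based learner as a gradient oracle goes back to [12]. The hard instance combines geometrically growing stakes, as in [18, 19], with a simulator that can be imitated without knowing a satisfying assignment, as in [17].

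Section 2 introduces the networks and the sweep. Section 3 describes the algorithm, and Section 4 proves the two theorems. Auxiliary proofs are in the appendices.

## 2. Preliminaries on networks and their training

Throughout this section, $\mu=\mu^1\otimes\dots\otimes\mu^d$ is a probability measure on $\mathbb R^d$. Norms and scalar products refer to $\mu$. Running times count real arithmetic operations, comparisons, square roots, and calls to the costs and samplers.

### 2.1. Neural network approximations

For $1\le k\le d$, regard $\Phi\in L^2(\mu)$ as the kernel of an integral operator $\Phi^{(k)}$ from functions of $(x_{k+1},\dots,x_d)$ to functions of $(x_1,\dots,x_k)$. Set
$$\|\Phi\|_*=\max_{1\le k\le d}\|\Phi^{(k)}\|_{\rm tr},$$
where $\|\cdot\|_{\rm tr}$ is the trace norm. The case $k=d$ gives $\|\Phi\|_2\le\|\Phi\|_*$.

Split each axis into at most $m$ intervals. Let $E_i\subset L^2(\mu^i)$ be the space of step functions on the $i$th axis, and let $\Pi_0$ be the orthogonal projection onto $E_1\otimes\dots\otimes E_d$. Our comparison class is
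$$\mathcal V(m,B)=\{\Phi\in E_1\otimes\dots\otimes E_d:\ \|\Phi\|_*\le B\}.$$
It approximates one-hidden-layer networks of any width, and tensor trains.

**Proposition 2.1.** *Let $\bar x$ be the mean of $\mu$, and assume $\|x_i-\bar x_i\|_4\le\sigma$ for all $i$, where $\sigma\ge1$.*

1. *Let $\Phi(x)=c_0+\sum_jc_j\,(a_j\cdot(x-\bar x)+b_j)_+$, with $\sum_{j\ge0}|c_j|\le\gamma$ and $|a_j|,|b_j|\le\eta$, where $\eta\ge1$. Then $\Phi$ is $\gamma\eta$-Lipschitz and $\|\Phi\|_*\le5\sigma\gamma\eta$.*
2. *If $\Phi$ has tensor-train rank at most $\rho$, that is, $\operatorname{rank}\Phi^{(k)}\le\rho$ for all $k$, then $\|\Phi\|_*\le\sqrt\rho\,\|\Phi\|_2$.*
3. *For $m\ge3$ there is an explicit choice of intervals such that every $\ell$-Lipschitz function $\Phi$ satisfies*
$$\|\Pi_0\Phi\|_*\le\|\Phi\|_*,\qquad\|\Phi-\Pi_0\Phi\|_2\le\ell\sigma\sqrt{2d/(m-2)}.$$

**Proof.** See Appendix A. ∎

The networks that we compute are deeper. Below, a *deep network* has threshold units in its first layer, ReLU units elsewhere, and depth $O(d)$.

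### 2.2. Linear optimization by a sweep

The next lemma takes the place of an exact minimization. It assumes that we can sample the marginals of $\mu$ and that we know the masses of the intervals.

**Lemma 2.2.** *Let $B,\Gamma\ge1$ and $\tau,p\in(0,1)$. Suppose that at any point $x$ we can draw independent copies of a random variable $\hat G(x)$ with mean $G(x)$, and that $\int\mathbb E[\hat G(x)^4]\,\mu(dx)\le\Gamma^4$. Put*
$$R=1600\,\Gamma^5B^6\tau^{-5}.$$
*There is a procedure, Sweep, whose number of draws and operations is polynomial in $d,m,B,\Gamma,1/\tau,1/p$. It returns a deep network $s$ of polynomial size with $|s|\le R$. With probability at least $1-p$,*
$$\langle G,s\rangle\le\min_{\Phi\in\mathcal V(m,B)}\langle G,\Phi\rangle+\tau.\tag{2.1}$$

**Proof.** See Appendix B. ∎

No structure is required of $G$. This matters because the gradients to which we apply the lemma are not themselves close to small networks.

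## 3. Description of the algorithm

We are given training distributions $\mu_0,\dots,\mu_{N-1}$, each a product measure as in Section 2. A fixed initial state corresponds to $\mu_0=\delta_{x_0}$. Any Gaussian measure is allowed after an affine change of coordinates.

### 3.1. Forward and backward simulation

We can evaluate $f_n$ and $g$, and draw from $P_n^a(x,\cdot)$. We also assume that a step can be reversed, up to an importance weight.

**(Hb)** For $1\le n\le N-1$, $a\in\mathbb A$ and a given $x'$, we can draw a pair $(X,W)$ with $W\ge0$. For all measurable $\varphi\ge0$, it satisfies
$$\int\mathbb E[W\varphi(X,x')]\,\mu_n(dx')=\iint\varphi(x,x')\,P_{n-1}^a(x,dx')\,\mu_{n-1}(dx).$$
Moreover $\int\mathbb E[W^4]\,\mu_n(dx')\le\kappa^4$ for some $\kappa\ge1$.

Under (Hd) with a known density, one can take $X\sim\mu$ and $W=r_{n-1}(X,a;x')$. For an Euler scheme, $X$ is a step of a Brownian bridge and $W$ is a one-step Girsanov weight (Proposition 3.1).

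### 3.2. Value learning by a convex program

Fix a tolerance $\beta\in(0,1)$. Let $\psi(t)=(t+\beta)^2/(4\beta)$ for $|t|\le\beta$ and $\psi(t)=t_+$ otherwise, and let $\chi(t)=t-\psi(t-1)$. Then $\psi$ is convex and $\chi$ is concave. Their derivatives lie in $[0,1]$ and are $1/(2\beta)$-Lipschitz, and
$$t_+\le\psi(t)\le t_++\tfrac\beta4,\qquad\min(t,1)-\tfrac\beta4\le\chi(t)\le\min(t,1).\tag{3.1}$$

For bounded functions $U=(U_0,\dots,U_{N-1})$, write $\tilde U_n=\chi(U_n)$ and $\tilde U_N=g$. Let $M=\lceil\beta^{-2}\rceil$. Draw $X\sim\mu_n$ and, given $X$, independent successors $X^1,\dots,X^M\sim P_n^a(X,\cdot)$. Define
$$D_n^a(U)=U_n(X)-f_n(X,a)-\frac1M\sum_{j=1}^M\tilde U_{n+1}(X^j),$$
$$\mathcal L(U)=\sum_{n=0}^{N-1}\Big(-\int\tilde U_n\,d\mu_n+\Lambda\sum_a\mathbb E\,\psi\big(D_n^a(U)\big)\Big).\tag{3.2}$$
The first term pushes $U$ upward, and the second penalizes violations of the Bellman inequality. Since $D_n^a$ is convex in $U$ and $\psi$ is convex and nondecreasing, $\mathcal L$ is convex.

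Given $x$, we estimate the $n$th component of the gradient as follows. For each $a$:

- let $D^{a,+}$ be a draw of $D_n^a(U)$ with $X=x$;
- draw $(X,W^a)$ by (Hb) at $x'=x$, put $X^1=x$, draw $X^2,\dots,X^M$ from $P_{n-1}^a(X,\cdot)$, and let $D^{a,-}$ be the resulting value of $D_{n-1}^a(U)$.

Then set
$$\hat G_n(x)=-\chi'(U_n(x))+\Lambda\sum_a\psi'(D^{a,+})-\Lambda\,\chi'(U_n(x))\sum_aW^a\psi'(D^{a,-}).\tag{3.3}$$
The last term is omitted for $n=0$.

With $C$ and $\theta$ from Section 3.3, the parameters are
$$\Lambda=2NC\beta^{\theta-1},\quad\Gamma=3\Lambda L\kappa,\quad R=1600\,\Gamma^5B^6\beta^{-5},\quad T=\lceil24\Lambda LR^2\beta^{-2}\rceil.$$

---

**Convex-Sweep algorithm**

1. Set $U^0=0$.
2. For $t=0,\dots,T-1$:
   - for each $n$, apply Sweep to the estimator (3.3) at $U^t$, under $\mu_n$, with $\tau=\beta$ and failure probability $p/(NT)$, and call the result $s_n^t$;
   - set $U^{t+1}=U^t+\frac2{t+2}(s^t-U^t)$.
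3. Return $\hat V_n=\min(1,\max(0,U_n^T))$ for $n<N$, and $\hat V_N=g$.
4. At date $n$ and state $x$, the policy $\hat\pi$ draws $M$ successors for each action $a$. It chooses an action minimizing $\hat Q_n(x,a)$, the sum of $f_n(x,a)$ and the average of $\hat V_{n+1}$ over these successors.

---

### 3.3. Training sets design

It is recommended in [13] to place the training points where the optimal process is expected to go. We show that a precise form of this advice suffices.

Call a policy *$\zeta$-greedy* if, at every date and state, it only chooses actions with $Q_n(x,a)\le V_n(x)+\zeta$. Say that a law $\nu$ is *covered at date $k$* if $\nu(E)\le C\mu_k(E)^\theta$ for all Borel sets $E$.

**(Hc)** There are $C\ge1$ and $\theta,\zeta\in(0,1]$ such that the following laws are covered at date $k$, for each $k\le N-1$:

1. $\mu_{k-1}P_{k-1}^a$, for $k\ge1$ and each action $a$;
2. the law of $X_k$ when $X_n\sim\mu_n$, $n\le k$, and a $\zeta$-greedy policy is used.

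Assumption (Hd) implies (Hc) with $\theta=\zeta=1$ and $C=\|r\|_\infty$. In general, (Hc) puts no restriction on where a poor policy takes the state after several steps.

If $\nu$ is covered and $0\le\varphi\le1$, integration over level sets and Jensen's inequality give
$$\int\varphi\,d\nu\le C\Big(\int\varphi\,d\mu_k\Big)^\theta.\tag{3.4}$$

**Proposition 3.1.** *Let $X_{n+1}=X_n+h\,b_n(X_n,\alpha_n)+\sqrt h\,\varepsilon_{n+1}$, with standard Gaussian noise and a measurable drift satisfying $h\|b\|_\infty^2\le1$. Let $\mu_n=\mathcal N(x_0,nhI_d)$. Then (Hb) holds with $\kappa=e^{3/2}$, and:*

1. *(Hc) holds with $\theta=1/2$, $\zeta=1$ and $C=\exp(Nh\|b\|_\infty^2/2)$.*
2. *If $f_n\ge c\,h|b_n|^2$ and $V_n\le v$ for all $n$, where $c>0$ and $0<v\le1$, then (Hc) holds with $C=2$, $\zeta=v/N$ and $\theta=1/(7+12v/c)$.*

**Proof.** See Appendix C. ∎

None of these constants depends on $d$, and the ratio $v/c$ is unchanged when the costs are rescaled. In the second case the drift may be as large as $h^{-1/2}$, so that covering *all* policies could require a constant exponential in $N$.

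## 4. Convergence and complexity analysis

### 4.1. Value learning

Let $\mathcal V_n(m,B)$ be the class of Section 2.1 for $\mu_n$. The approximation error is
$$\delta(m,B)=\max_{n<N}\ \min_{\Phi\in\mathcal V_n(m,B)}\|V_n-\Phi\|_{L^2(\mu_n)}.$$
It involves only the optimal value functions.

**Theorem 4.1.** *Assume (Hb) and (Hc). Let $B\ge1$ and $\beta,p\in(0,1)$, and suppose that $\delta(m,B)\le\beta$. Convex-Sweep runs in time polynomial in*
$$d,\ N,\ L,\ m,\ B,\ C,\ \kappa,\ 1/\beta,\ 1/p,$$
*with absolute exponents, and $\hat V_0,\dots,\hat V_{N-1}$ are deep networks of polynomial size. With probability at least $1-p$, for every $n<N$,*
$$\|\hat V_n-V_n\|_{L^1(\mu_n)}\le12\,N^2LC\kappa\,\beta^\theta,\tag{4.1}$$
$$\int\big(J_n^{\hat\pi}-V_n\big)\,d\mu_n\le24\,N^3L^2C^3\kappa\,\zeta^{-1}\beta^{\theta^3}.\tag{4.2}$$

**Comment.** The bounds include the approximation, estimation and optimization errors. The powers of $\beta$ do not depend on $N$, and both bounds are linear in $\beta$ when $\theta=1$.

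Combining the theorem with Proposition 2.1 gives the following.

**Corollary 4.2.** *Consider a family of problems satisfying (Hb) and (Hc), with $\theta$ fixed and with $L,C,\kappa,1/\zeta,\sigma$ polynomial in $d$ and $N$. Suppose that, for every $\beta$, each $V_n$ is within $\beta$ in $L^2(\mu_n)$ of a one-hidden-layer ReLU network whose norms $\gamma,\eta$ are polynomial in $d,N,1/\beta$. Then an $\epsilon$-optimal policy is computed, with probability $0.99$, in time polynomial in $d$, $N$ and $1/\epsilon$. The same holds for tensor trains with polynomial rank and Lipschitz constant.*

The proof of the theorem rests on two lemmas. Define
$$\Delta(U)=\mathcal L(U)+\sum_{n<N}\int V_n\,d\mu_n.$$
The first lemma shows that the algorithm makes $\Delta$ small.

**Lemma 4.3.** *With probability at least $1-p$, we have $\Delta(U^T)\le5N\Lambda L\kappa\beta$.*

**Proof.** *Step 1: the gradient.* Let $u=(u_n)$ be a bounded direction. By dominated convergence and the exchangeability of the $X^j$, the derivative of $\mathbb E\psi(D_n^a)$ at $U$ in direction $u$ is
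$$\mathbb E\big[\psi'(D_n^a)\,u_n(X)\big]-\mathbb E\big[\psi'(D_n^a)\,\chi'(U_{n+1}(X^1))\,u_{n+1}(X^1)\big].$$
The second term is absent for $n=N-1$. Otherwise we rewrite it by (Hb), as an integral against $\mu_{n+1}$. It follows that the derivative of $\mathcal L$ is $\sum_n\int G_nu_n\,d\mu_n$, where $G_n(x)=\mathbb E\hat G_n(x)$.

We have $|\hat G_n|\le1+\Lambda L+\Lambda\sum_aW^a$. Hence the moment condition of Lemma 2.2 holds with $\Gamma=3\Lambda L\kappa$, whatever $U$ is.

*Step 2: descent.* All iterates are bounded by $R$. Let $|u|\le2R$, and consider the line $z\mapsto U+zu$. Along it, the derivatives of $\tilde U_n$ and of $D_n^a$ are $2R^2/\beta$-Lipschitz, and the latter is bounded by $4R$. The derivative of $\psi(D_n^a)$ is therefore $10R^2/\beta$-Lipschitz. That of $\mathcal L$ is $K$-Lipschitz, with $K=12N\Lambda LR^2/\beta$.

Choose $\Phi_n\in\mathcal V_n(m,B)$ with $\|\Phi_n-V_n\|_{L^2(\mu_n)}\le\beta$. With probability at least $1-p$, all $NT$ calls to Sweep satisfy (2.1). On this event, convexity gives
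$$\sum_n\int G_n\,(s_n^t-U_n^t)\,d\mu_n\le\mathcal L(\Phi)-\mathcal L(U^t)+N\beta.$$
So $e_t=\mathcal L(U^t)-\mathcal L(\Phi)-N\beta$ satisfies
$$e_{t+1}\le\frac t{t+2}\,e_t+\frac{2K}{(t+2)^2}.$$
By induction, $e_t\le2K/(t+2)$ for $t\ge1$. The choice of $T$ yields $\mathcal L(U^T)\le\mathcal L(\Phi)+2N\beta$.

*Step 3: the value at $\Phi$.* Since $0\le V_n\le1$, (3.1) gives $|\tilde\Phi_n-V_n|\le|\Phi_n-V_n|+\beta/4$. Since $V_n\le Q_n(\cdot,a)$,
$$D_n^a(\Phi)\le|\Phi_n-V_n|(X)+\Big|P_n^aV_{n+1}(X)-\frac1M\sum_jV_{n+1}(X^j)\Big|+\frac1M\sum_j|\tilde\Phi_{n+1}-V_{n+1}|(X^j).$$
The three terms have expectations at most $\beta$, $\beta/2$ and $\kappa\beta+\beta/4$. The last bound follows from (Hb) and the Cauchy–Schwarz inequality. Thus $\mathbb E\psi(D_n^a(\Phi))\le3\kappa\beta$, and
$$\Delta(\Phi)\le\tfrac54N\beta+3N\Lambda L\kappa\beta.$$
We conclude by adding $2N\beta$ and using $\Lambda\ge2$. ∎

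The second lemma is where the exponential dependence on the horizon disappears. Violations of the Bellman inequality add up along the optimal process, and the change of measure is made only once for each of them.

**Lemma 4.4.** *Let $U$ be bounded, $\hat V_n=\min(1,\max(0,U_n))$ for $n<N$, and $\hat V_N=g$. Then*
$$\sum_{n<N}\|\hat V_n-V_n\|_{L^1(\mu_n)}\le\Delta(U)+2N^2C\beta^\theta.$$

**Proof.** Define
$$v_n=\max_a\big(\hat V_n-f_n(\cdot,a)-P_n^a\hat V_{n+1}\big)_+\in[0,1],\qquad\bar v_n=\int v_n\,d\mu_n.$$
We have $f_n+P_n^a\hat V_{n+1}\ge0$ and $\hat V_{n+1}\ge\tilde U_{n+1}$. With Jensen's inequality and (3.1), this gives
$$\big(\hat V_n-f_n-P_n^a\hat V_{n+1}\big)_+\le\big(U_n-f_n-P_n^a\tilde U_{n+1}\big)_+\le\mathbb E\big[\psi(D_n^a(U))\mid X=\cdot\,\big].$$
Using also $\hat V_n\ge\tilde U_n$, we obtain
$$\sum_n\int(V_n-\hat V_n)\,d\mu_n+\Lambda\sum_n\bar v_n\le\Delta(U).\tag{4.3}$$

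Let $\pi^*$ be an optimal feedback. By (1.1),
$$\hat V_n-V_n\le v_n+P_n^{\pi^*}(\hat V_{n+1}-V_{n+1}).$$
Iterating gives $(\hat V_n-V_n)_+\le\mathbb E^{\pi^*}[\sum_{k\ge n}v_k(X_k)\mid X_n=\cdot\,]$. The policy $\pi^*$ is $\zeta$-greedy, so (3.4) applies:
$$\int(\hat V_n-V_n)_+\,d\mu_n\le C\sum_k\bar v_k^{\,\theta}\le NC\beta^\theta+C\beta^{\theta-1}\sum_k\bar v_k.\tag{4.4}$$
Here we used $y^\theta\le\beta^\theta+\beta^{\theta-1}y$ for $y\ge0$.

Finally, write $|\hat V_n-V_n|=(V_n-\hat V_n)+2(\hat V_n-V_n)_+$ and sum over $n$. Since $\Lambda=2NC\beta^{\theta-1}$, the terms in $\bar v_k$ from (4.3) and (4.4) cancel. ∎

**Proof of Theorem 4.1.** *Step 1: cost.* We have $\Lambda\le2NC/\beta$, so $\Gamma$, $R$ and $T$ are polynomial. Each $U_n^t$ is a convex combination of at most $T$ networks of polynomial size. A draw of (3.3) requires $O(LM)$ simulations and evaluations of such combinations. Lemma 2.2 then gives the running time.

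*Step 2: value.* On the event of Lemma 4.3, Lemma 4.4 gives (4.1). Denote the right-hand side of (4.1) by $S$, and note that $S^\theta\ge\beta$.

*Step 3: one decision.* Let $\hat a$ be the random action chosen by $\hat\pi$ at $(k,x)$, and let $\omega_k(x)=Q_k(x,\hat a)-V_k(x)$ be its loss. Then $\omega_k(x)\le\sum_a|\hat Q_k-Q_k|(x,a)$. By the first part of (Hc) and (3.4),
$$\int\mathbb E\,\omega_k\,d\mu_k\le L\big(\beta/2+CS^\theta\big)\le2LCS^\theta.$$

*Step 4: policy.* The policy $\hat\pi$ need not be $\zeta$-greedy, so (Hc) does not apply to it. Let $\tilde\pi$ draw $\hat a$ in the same way, keep it if $\omega_k\le\zeta$, and replace it by an optimal action otherwise. This policy is $\zeta$-greedy.

Couple the two processes until the first replacement. Total costs lie in $[0,1]$, and the excess cost of $\tilde\pi$ is the expected sum of the losses of its actions. Therefore
$$J_n^{\hat\pi}-V_n\le\mathbb E^{\tilde\pi}\sum_{k\ge n}\big(\omega_k1_{\omega_k\le\zeta}+1_{\omega_k>\zeta}\big)\le\mathbb E^{\tilde\pi}\sum_{k\ge n}\min\big(1,\omega_k(X_k)/\zeta\big).$$
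Integrating against $\mu_n$ and using (3.4), we get
$$\int(J_n^{\hat\pi}-V_n)\,d\mu_n\le NC\,(2LCS^\theta/\zeta)^\theta\le2NLC^2\zeta^{-1}S^{\theta^2}.$$
This implies (4.2). ∎

**Remark (forward simulation with an oracle).** Assume (Hd) and drop (Hb). As in [13], suppose instead that one-period empirical problems can be solved exactly, here the minimization of weighted sums $\sum_iw_i\Phi(x_i)$ over a class $\mathcal V$. Let $\mathcal V$ be bounded by $B$, with Rademacher complexity at most $B'/\sqrt I$ on any $I$ points.

By Step 1 of Lemma 4.3, $\int G_n\Phi\,d\mu_n$ is the expectation of at most $1+2L$ terms $w\,\Phi(x)$, with $|w|\le\Lambda$, obtained by forward simulation. Symmetrization and contraction bound the expected uniform error of its empirical version by $2(1+2L)\Lambda B'/\sqrt I$. The empirical minimizer can therefore replace Sweep, with $R=B$. The rest of the proof holds with $\kappa=\|r\|_\infty$. So polynomially many one-period minimizations suffice when $\mathcal V$ approximates the *value functions*.

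### 4.2. Control learning alone

We now show that the last statement fails when it is the optimal *policy* that is easy to approximate.

Consider problems on $\{0,1\}^d$ with two actions, which satisfy (Hd) for the uniform measure $\mu$. Assume that **at each date, one of the two constant feedbacks is optimal at every state**. An algorithm is a randomized Turing machine that receives $N$, $d$ and $\|r\|_\infty$. For any date, state and action, it may ask for the cost and for a draw of the next state.

For the class of constant feedbacks, the approximation error is zero and a one-period minimization is a comparison of two numbers.

**Theorem 4.5.** *Suppose that an algorithm returns, for every such problem, a policy $\hat\pi$ with*
$$\mathbb E\int(J_0^{\hat\pi}-V_0)\,d\mu\le\tfrac1{50}.$$
*Suppose that training, together with one evaluation of $\hat\pi$, takes time polynomial in $N$, $d$ and $\|r\|_\infty$. Then $\mathrm{NP}=\mathrm{RP}$. If it takes time $2^{o(\|r\|_\infty)}\operatorname{poly}(N,d)$, then the randomized exponential time hypothesis fails.*

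**Comment.** The policy $\hat\pi$ may have any form and may call the simulator. The instances below have few hidden states, so they belong to the class for which [18] gives polynomial sample complexity. The obstruction is thus computational.

**Proof.** Let $\phi$ be a 3-CNF formula with $c$ clauses and $\nu\le3c$ variables. Set
$$k=c+6,\qquad J=ck,\qquad\ell=J\nu.$$
In Steps 1–3, suppose that $\phi$ has a satisfying assignment $w$. We describe the problem through rewards, which become costs when subtracted from their largest value at each date.

*Step 1: hidden dynamics.* A state carries a hidden label. The label is *out*, *idle*, or an *active* pair $(j,u)$, where $j$ is a clause and $u\in\{0,1\}$. A *fresh* label is $(j,0)$ with $j$ uniform. The label out is absorbing.

At date 0, a secret action $a^*$ leads to a fresh label and the other action leads to out, whatever the current label. Then come $K$ blocks. Each consists of $J$ rounds of $\nu$ steps, followed by a payment date.

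At step $i$ of a round, idle stays idle. An active label $(j,u)$ evolves under action $a$ as follows.

- With probability $1/\ell$ it *exits*, to idle if $a=w_i$ and to out otherwise.
- If it does not exit, $u$ is set to 1 when the value $a$ for variable $i$ satisfies clause $j$. If moreover $i=\nu$, the label then becomes fresh when $u=1$, and idle when $u=0$.

At the payment date of block $b$, active labels earn a reward $p_b$. If $b<K$, active and idle labels then become fresh. If $b=K$, they become idle with probability $2^{-k}$ and out otherwise. The terminal reward is $1/2$ on idle and zero elsewhere.

Define the rewards by
$$D_{K+1}=2^{-k-1},\qquad p_b=D_{b+1}/\ell,\qquad D_b=D_{b+1}+(1-1/\ell)^\ell p_b.$$
Then $1+\frac1{4\ell}\le D_b/D_{b+1}\le1+\frac1\ell$. Take the smallest $K$ for which $D_1\ge1/16$. We have $K\le4\ell k$ and $D_1\le1/8$, hence $\sum_bp_b\le4D_1\le1/2$. The costs are therefore correctly scaled, and $N=O(c^7)$.

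*Step 2: the optimal feedback is constant.* We show by backward induction that a fresh label at the start of block $b$ has optimal reward $D_b$.

Within block $b$, idle is worth $D_{b+1}$ and out is worth 0. An active label is worth between $D_{b+1}$ and $D_{b+1}+p_b$, the lower bound being obtained by following $w$. At an active label, the action $w_i$ thus yields at least $D_{b+1}$. The other action yields at most
$$(1-1/\ell)(D_{b+1}+p_b)=(1-\ell^{-2})D_{b+1}<D_{b+1}.$$
So $w_i$ is optimal at active labels, and the action is irrelevant at all other labels and at payment dates.

From a fresh label at the start of the block, $w$ satisfies every clause drawn. It earns $p_b$ unless an exit occurs, which gives the value $D_b$. Finally, $a^*$ is optimal at date 0, and the other action loses $D_1\ge1/16$.

*Step 3: observed states.* Add copies of out until the number $S$ of labels is a power of two, with $S\le4c+4$. Let $d=\log_2S+2c+10$. At each date, identify $\{0,1\}^d$ with the set of pairs (label, tag) by an independent uniformly random bijection. A transition draws the new label as above and a uniform tag. For every choice of the bijections, (Hd) holds with $\|r\|_\infty\le S$.

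Run the algorithm, and evaluate its policy at a uniform state at date 0. By Step 2, the resulting action is $a^*$ with probability at least $1-16/50>2/3$. For large $c$, either time bound limits the number of calls to $q\le2^c$.

Reveal the bijections only as they are needed. Up to an error of $10q^2\,2^{-2c-10}<1/64$ in total variation, we may then use the following idealization. Each simulator call returns an independent uniform string, and each string first named by the algorithm receives an independent uniform label. Indeed, the two processes can be coupled until a tag or a string is repeated by chance.

The calls now build a forest. Its roots are the strings first named by the algorithm, and its edges are the simulator calls. Give each edge its own independent exit coin, clause and terminal coin. The algorithm learns about labels only through rewards.

*Step 4: a simulator that does not know $w$.* Define the *null* dynamics by sending to out all exits, all transitions from date 0, and all transitions from payment dates. It can be simulated from $\phi$ alone, at polynomial cost per call.

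The reduction runs the algorithm against the idealized null dynamics, stopping it at its time bound. It then reads the actions along every path of the forest that spans a round. It accepts if one of these words satisfies $\phi$. An unsatisfiable formula is never accepted.

*Step 5: satisfiable formulas are accepted.* Call an edge *outer* if it leaves date 0 or a payment date, or descends from such an edge. Null rewards do not depend on the randomness attached to outer edges. This randomness is therefore independent of the entire null run.

On the forest produced by the null run, compute also the true labels, using the same randomness. If true and null rewards agree at every vertex, the true run coincides with the null run. A vertex with no outer edge on its ancestral path is active under one dynamics exactly when it is active under the other, and its two rewards agree. A disagreement can occur in only two ways.

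- A terminal vertex is reached by an edge whose terminal coin succeeds. This has probability $2^{-k}$.
- A vertex at a payment date is active under the true dynamics, and its ancestral path crosses the whole block along outer edges. Then the $J$ words on this path satisfy $J$ independent uniform clauses. Given a null run that is not accepted, each word violates some clause, so this has probability at most $(1-1/c)^J\le2^{-k}$.

Hence the probability that the null run is not accepted and differs from the true run is at most $q2^{-k}\le1/64$.

Take $a^*$ uniform. The null run does not depend on $a^*$, so it outputs $a^*$ with probability $1/2$. It follows that
$$\tfrac23\le\tfrac12+\mathbb P(\text{accept})+\tfrac1{64}+\tfrac1{64},$$
and so $\mathbb P(\text{accept})>1/8$.

A polynomial time bound thus puts 3-SAT in RP. The second time bound solves 3-SAT in randomized time $2^{o(c)}$. By the sparsification lemma [14], this contradicts the randomized exponential time hypothesis. ∎

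## 5. Conclusion

With forward and backward simulation and a product measure covering the near-optimal policies, approximability of the value functions implies solvability in polynomial time. With a forward simulator, approximability of the optimal policy does not, unless $\mathrm{NP}=\mathrm{RP}$.

The results have limits. As in [13], the guarantee is relative to an approximation error, which must be bounded separately for a given model. The action set is finite, and the exponents are far too large for practice. The training method is not stochastic gradient descent, and it uses correlated training points; see [10] for the computational advantage of chosen points in supervised learning. We do not know whether (Hb) can be dropped from Theorem 4.1, or whether Theorem 4.5 remains true when a backward simulator is available.

## Appendix A. Proof of Proposition 2.1

*Assertion 1.* The Lipschitz bound is immediate. Fix $k$ and a neuron, and write its argument as $y+z$. Here $y$ depends on $x_1,\dots,x_k$ and includes the bias, while $z$ depends on the remaining coordinates.

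A centered linear form with coefficient vector $a$ has fourth moment at most $3\sigma^4|a|^4$. Hence $S:=\|y\|_4+\|z\|_4\le3\sigma\eta$.

A product kernel $\varphi_1(y)\varphi_2(z)$ has trace norm $\|\varphi_1\|_2\|\varphi_2\|_2$. In particular $\|y+z\|_{\rm tr}\le S$. Expanding the cosine gives $\|1-\cos\omega(y+z)\|_{\rm tr}\le3$. Writing the same kernel as
$$2\big(\sin\tfrac{\omega y}2\cos\tfrac{\omega z}2+\cos\tfrac{\omega y}2\sin\tfrac{\omega z}2\big)^2$$
and expanding the square gives the bound $\omega^2S^2/2$.

Since $|u|=\frac2\pi\int_0^\infty(1-\cos\omega u)\,\omega^{-2}\,d\omega$, we obtain
$$\big\|\,|y+z|\,\big\|_{\rm tr}\le\frac2\pi\int_0^\infty\min\Big(3,\frac{\omega^2S^2}2\Big)\frac{d\omega}{\omega^2}=\frac{2\sqrt6}\pi S\le2S.$$
As $u_+=(u+|u|)/2$, each neuron has trace norm at most $3S/2\le5\sigma\eta$. We conclude by the triangle inequality.

*Assertion 2.* Apply the Cauchy–Schwarz inequality to the singular values.

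*Assertion 3.* The operator $(\Pi_0\Phi)^{(k)}$ is $\Phi^{(k)}$ composed with an orthogonal projection on each side, so its trace norm is no larger.

Let $A=\sigma\sqrt{m-2}$. Split $[\bar x_i-A,\bar x_i+A]$ into $m-2$ equal intervals, and add the two tails. Round $x_i$ to the midpoint of its interval, or to $\bar x_i$ in the tails. The mean square rounding error is at most
$$\frac{A^2}{(m-2)^2}+\frac{\sigma^4}{A^2}=\frac{2\sigma^2}{m-2}.$$
The value of $\Phi$ at the rounded point is a step function, and $\Pi_0\Phi$ is the closest step function to $\Phi$. Summing over coordinates gives the claim. ∎

## Appendix B. Proof of Lemma 2.2

Set
$$\varrho=\frac{2B^2}\tau,\qquad\lambda=\frac\tau{10dB},\qquad\xi=\frac\tau{5\varrho\Gamma},\qquad A=\frac{5\Gamma^2(2\varrho\Gamma+B)}\tau,\qquad D=\Big\lceil\frac{\Gamma^2}{\lambda^2}\Big\rceil.$$
Let $Z(x)$ be $\hat G(x)$ clipped to $[-A,A]$, and let $H(x)=\mathbb EZ(x)$. Then $\|H\|_2\le\Gamma$. Since $|\hat G-Z|\le\hat G^2/A$, we also have $\|G-H\|_2\le\Gamma^2/A$.

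*Step 1: the sweep.* We construct subspaces $S_k\subset E_1\otimes\dots\otimes E_k$ of dimension at most $D$, with orthonormal bases, starting from $S_0=\mathbb R$.

Given $S_{k-1}$, let $(\varphi_i)$ be the product orthonormal basis of $T_k=S_{k-1}\otimes E_k$. Let $Y,Y'$ be copies of the first $k$ coordinates and $Y''$ a copy of the others, all independent. Put
$$\Sigma_{ij}=\mathbb E\big[\varphi_i(Y)\,\varphi_j(Y')\,Z(Y,Y'')\,Z(Y',Y'')\big],$$
where the two values of $Z$ come from independent draws. The matrix $\Sigma$ is the compression of $H^{(k)}H^{(k)*}$ to $T_k$. It is positive semidefinite and has trace at most $\Gamma^2$.

Each variable under the expectation has second moment at most $A^4$. By Chebyshev's inequality, $4(d+1)(mD)^2A^4/(\lambda^4p)$ samples give a symmetrized empirical matrix within $\lambda^2/2$ of $\Sigma$ in Frobenius norm, except with probability $p/(d+1)$. Polynomially many Jacobi rotations then give the exact diagonalization of a matrix $\hat\Sigma$ with $\|\hat\Sigma-\Sigma\|_{\rm op}\le\lambda^2$.

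Let $S_k$ be spanned by the eigenvectors of $\hat\Sigma$ with eigenvalue at least $2\lambda^2$, keeping at most $D$ of them. By Weyl's inequality, this cap discards nothing when the estimate succeeds. The quadratic form of $\Sigma$ is then at most $3\lambda^2$ on unit vectors of $T_k\ominus S_k$. Writing $\Pi_S$ for the projection onto a subspace $S$, we get
$$\big\|(\Pi_{T_k}-\Pi_{S_k})H^{(k)}\big\|_{\rm op}\le2\lambda.\tag{B.1}$$

*Step 2: little correlation is lost.* Let $\Pi_k$ be the projection onto $S_k\otimes E_{k+1}\otimes\dots\otimes E_d$, and let $u=\Pi_dH$. For $\Phi\in\mathcal V(m,B)$ we have $\Pi_0\Phi=\Phi$, so
$$\langle H-u,\Phi\rangle=\sum_{k=1}^d\big\langle(\Pi_{k-1}-\Pi_k)H,\Phi\big\rangle=\sum_{k=1}^d\operatorname{tr}\Big(\Phi^{(k)*}(\Pi_{T_k}-\Pi_{S_k})H^{(k)}\Big).$$
By (B.1), $|\langle H-u,\Phi\rangle|\le2d\lambda B=\tau/5$.

*Step 3: the output.* Estimate the coordinates of $u$ in $S_d$ by empirical means. With $(d+1)DA^2/(\xi^2p)$ samples, we obtain $\hat u\in S_d$ with $\|\hat u-u\|_2\le\xi$, except with probability $p/(d+1)$.

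Let $s_0=-\varrho\hat u$, and let $s$ be $s_0$ clipped to $[-R,R]$. Then $\|s_0\|_2\le2\varrho\Gamma$, and
$$\langle H,s_0\rangle\le-\varrho\|u\|_2^2+\varrho\Gamma\xi\le-B\|u\|_2+\frac{B^2}{4\varrho}+\frac\tau5\le\langle u,\Phi\rangle+\frac\tau8+\frac\tau5.$$
Replacing $H$ by $G$ in the products with $s_0$ and $\Phi$ costs at most $(\Gamma^2/A)(2\varrho\Gamma+B)=\tau/5$. Clipping costs at most
$$\|G\|_4\,\|s-s_0\|_{4/3}\le\Gamma\,\|s_0\|_2^{3/2}R^{-1/2}\le\tau/5.$$
Together with Step 2, these errors add up to less than $\tau$. This proves (2.1).

*Step 4: the network.* The vector $y_k$ of basis functions of $S_k$ satisfies
$$y_k=\sum_I1_{x_k\in I}\,M_{k,I}\,y_{k-1},$$
where $I$ ranges over the intervals and the $M_{k,I}$ are explicit matrices of size at most $D\times D$. All these functions can thus be evaluated in polynomial time.

The indicators are computed by threshold units. For $e\in\{0,1\}$ and $|y|\le A'$, we have
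$$ey=(y-A'(1-e))_+-(-y-A'(1-e))_+.$$
Each step of the recursion, and the final clipping, therefore takes a bounded number of ReLU layers of polynomial width. ∎

## Appendix C. Proof of Proposition 3.1

Given $x'$, draw $X$ from the conditional law of the uncontrolled process at date $n-1$:
$$X\sim\mathcal N\Big(x_0+\tfrac{n-1}n(x'-x_0),\ \tfrac{n-1}nhI_d\Big).$$
With $b=b_{n-1}(X,a)$, set $W=\exp(b\cdot(x'-X)-h|b|^2/2)$. This is the ratio of the controlled to the uncontrolled transition density, which gives the identity in (Hb). Its fourth moment is at most $e^6$.

Now fix a policy, started from $\mu_n$. Let $Z$ be the likelihood ratio of its path law to the law $\mathbb P^0$ obtained by setting the drift to zero. Under $\mathbb P^0$ we have $X_k\sim\mu_k$. Since $\mathbb E^0Z^2\le\exp(Nh\|b\|_\infty^2)$, the Cauchy–Schwarz inequality proves assertion 1.

For assertion 2, let the policy be $(v/N)$-greedy. Its remaining cost is at most $2v$ from every date and state. Put
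$$e_k=h|b_k(X_k,\alpha_k)|^2\le1,\qquad\mathcal E=\sum_{k\ge n}e_k,\qquad K=1+2v/c.$$
Given the past up to and including $\alpha_k$, the sum $\sum_{j\ge k}e_j$ has mean at most $K$. Expanding $\mathcal E^i$ and conditioning successively, as in Khasminskii's lemma, gives $\mathbb E\,\mathcal E^i\le i!K^i$. Hence $\mathbb E\,e^{\mathcal E/(2K)}\le2$.

Write $Z=\exp(\mathcal M+\mathcal E/2)$, where $\mathcal M=\sum_{k\ge n}\sqrt h\,b_k\cdot\varepsilon_{k+1}$. With $q=1/(6K)$,
$$\mathbb E^0Z^{1+q}=\mathbb EZ^q\le\big(\mathbb E\,e^{2q\mathcal M-2q^2\mathcal E}\big)^{1/2}\big(\mathbb E\,e^{(2q^2+q)\mathcal E}\big)^{1/2}\le\sqrt2.$$
Hölder's inequality gives $\mathbb P(X_k\in E)\le2\mu_k(E)^{q/(1+q)}$, and $q/(1+q)=1/(7+12v/c)$.

The one-step laws have densities of $L^2$ norm at most $e^{1/2}<2$, so they are covered as well. ∎
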